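\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\dd}{\,\textup{d}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The size of the dimension gap for the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be the supremum of the dimensions of the Bernoulli measures for the Gauss map. Kifer, Peres and Weiss proved that $D\leq 1-10^{-7}$, and Jenkinson and Pollicott have announced that $D<1-5\cdot 10^{-5}$. We prove that $0.9975<D<0.9976$. We also show that exactly one Bernoulli measure has dimension $D$, which answers a question of Baker and Jurga, and that $D$ remains the optimal bound when the digits are independent but not identically distributed. For stationary ergodic $k$-step Markov measures we determine the gap up to a factor independent of $k$.
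\end{abstract}

\maketitle

\section{Introduction}

Each $x\in[0,1]\setminus\Q$ is determined by a unique sequence of positive integers $(i_n)_{n\in\N}$, its \emph{digits}, through the continued fraction
$$x=\Pi((i_n)_{n\in\N})=\cfrac{1}{i_1+\cfrac{1}{i_2+\cfrac{1}{i_3+\ldots}}}.$$
The map $\Pi$ conjugates the shift on $\N^{\N}$ to the \emph{Gauss map} $T(x)=\frac1x \bmod 1$, which preserves the Gauss measure
$$\textup{d}\mu_T=\frac{1}{\log 2}\,\frac{\textup{d}x}{1+x}.$$
The digits are not independent under $\mu_T$, and our subject is how much dimension is lost by making them so. Write $\mathcal P$ for the set of probability vectors $\p=(p_n)_{n\in\N}$. The \emph{Bernoulli measure} $\mu_\p$ is the law of a point whose digits are independent with common law $\p$. The dimension of a Borel probability measure is $\dim\mu=\inf\{\dim A:\mu(A)=1\}$, with $\dim A$ the Hausdorff dimension. We put
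$$D=\sup_{\p\in\mathcal P}\dim\mu_\p$$
and call $1-D$ the \emph{dimension gap}. Our main result is as follows.

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] We have $0.9975<D<0.9976$.
\item[(ii)] There is exactly one $\p^*\in\mathcal P$ with $\dim\mu_{\p^*}=D$. It satisfies
\begin{equation}\label{EL}
p_n^*=\exp\left(-2D\iint\log\frac{n+x+y}{1+xy}\dd\mu_{\p^*}(x)\dd\mu_{\p^*}(y)\right)\qquad(n\in\N).
\end{equation}
In particular $n^{2D}p_n^*$ converges to a positive finite limit.
\item[(iii)] Let $\nu$ be a probability measure under which the digits are independent, with arbitrary laws $\p^{(1)},\p^{(2)},\ldots$. Then $\dim\nu\leq D$. If equality holds then
$$\lim_{n\to\infty}\frac1n\sum_{i=1}^n\|\p^{(i)}-\p^*\|_{\ell^1}=0.$$
\end{enumerate}
\end{thm}

The existence of a gap is due to Kifer, Peres and Weiss \cite{kpw}, who obtained $D\leq 1-10^{-7}$. They observed that a $\mu_\p$-typical point sees some block of digits with a frequency far from the one given by $\mu_T$, and they bounded the dimension of the set of such points by a large deviations argument. Jurga \cite{j} gave a different proof that $D<1$, without an explicit constant, by bounding the asymptotic variance of a family of potentials from below. The best estimate that we know of is $D<1-5\cdot10^{-5}$, from unpublished work of Jenkinson and Pollicott reported in \cite{p}. Part (i) enlarges this gap by a factor of 48, and shows that the new value is within about four per cent of the truth.

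Baker and Jurga \cite{bj} proved that the supremum $D$ is attained. They expressed the belief that the maximiser is unique and left this open. Pollicott \cite{p} gave a second construction of a maximiser, with weights comparable to $n^{-2D}$. Part (ii) settles uniqueness and turns this comparison into an asymptotic formula. Rapaport \cite{r} showed that there is some gap for independent digits which need not be identically distributed. By part (iii), that gap is exactly $1-D$.

Our approach also applies to measures with memory. Let $D_k$ be the supremum of $\dim\mu$ over ergodic $T$-invariant measures under which the digits form a $k$-step Markov chain. It is known that $D_k<1$ \cite{kpw} and that $1-D_k\leq2^{3-k}$ \cite{r}. A qualitative analogue of the first of these facts for the pressure was recently given by Iommi, Jordan and Velozo \cite{ijv}. We find the true order of magnitude.

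\begin{thm}\label{markov}
Let $\log\Lambda$ be the topological pressure of $-3\log|T'|$. There exists $C>1$ such that
$$C^{-1}\Lambda^k\leq 1-D_k\leq C\Lambda^k\qquad\text{for all }k\geq1.$$
Moreover $0.059<\Lambda<0.067$.
\end{thm}

We now describe the idea behind Theorem \ref{main}. Writing $h$ for entropy and $\chi$ for the Lyapunov exponent, $D$ is the value of $s$ for which the maximum of $h(\mu_\p)-s\chi(\mu_\p)$ is zero. The entropy is strictly concave in $\p$, but the Lyapunov exponent is not linear in $\p$ and could conceivably create several local maxima. Using the reversal symmetry of continued fractions we find an exact formula for the error in the linear approximation to $\chi(\mu_\p)$. This error is an alternating series with decreasing kernels, and it is too small to overcome the concavity of the entropy anywhere on $\mathcal P$. Hence a critical point is the unique global maximum, and a calculation at a single nearly critical vector bounds $D$ from both sides. Cancellation between consecutive levels, caused by $T$ reversing orientation, was used earlier in \cite{bj} for a first order estimate on $\chi(\mu_\p)$. Here we use it at second order.

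Section 2 collects background on continued fractions, relative entropy and dimension. In section 3 we compare the Lyapunov exponents of two Bernoulli measures. We apply this in section 4 to estimate $D$, and in section 5 to identify the maximiser. In section 6 we treat non-stationary digits and complete the proof of Theorem \ref{main}. Section 7 is about Markov measures.

\section{Preliminaries}

All measures on $[0,1]$ in this paper are carried by the irrationals. We write $A\asymp B$ if $A/B$ lies between two positive absolute constants.

\subsection{Inverse branches.} The facts in this subsection are classical, see \cite{ik}. Let $\phi_n(x)=1/(n+x)$. For a possibly empty word $\w=i_1\ldots i_k$ put $\phi_\w=\phi_{i_1}\circ\cdots\circ\phi_{i_k}$, $\I_\w=\phi_\w([0,1]\setminus\Q)$ and $p_\w=p_{i_1}\cdots p_{i_k}$. Let $J_k(x)$ be the cylinder $\I_\w$ of level $k$ which contains $x$. We have
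$$\phi_\w(x)=\frac{P_k+xP_{k-1}}{Q_k+xQ_{k-1}},\qquad \phi_\w'(x)=\frac{(-1)^k}{(Q_k+xQ_{k-1})^2},$$
where $P_{-1}=Q_0=1$, $P_0=Q_{-1}=0$, and both sequences obey $X_j=i_jX_{j-1}+X_{j-2}$. The number $Q_k$ is unchanged when $\w$ is reversed, and
\begin{equation}\label{bd}
|\phi_\w'(x)|,\ |\I_\w|\in\left[\tfrac14Q_k^{-2},Q_k^{-2}\right],\qquad Q_k^{-2}\leq2^{1-k}.
\end{equation}
In particular $|\I_{\uu\w}|\asymp|\I_\uu||\I_\w|$. For $x\in[0,1]$ define
$$g_x(\w)=|\phi_\w'(x)|\frac{1+x}{1+\phi_\w(x)}\asymp|\I_\w|.$$
Then $g_x$ is a probability vector on $\N^k$ for each $k$, and
\begin{equation}\label{g}
g_x(n)=\frac{1+x}{(n+x)(n+1+x)},\qquad \sum_{m\geq n}g_x(m)=\frac{1+x}{n+x},\qquad \mu_T(\I_{n\w})=\int_{\I_\w}g_x(n)\dd\mu_T(x).
\end{equation}

\subsection{Relative entropy.} For probability vectors on a countable set let
$$d(\p,\q)=\frac12\sum_n|p_n-q_n|,\qquad \KL(\p\|\q)=\sum_np_n\log\frac{p_n}{q_n}.$$
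If $\osc f=\sup f-\inf f$ is finite then $|\sum(p_n-q_n)f_n|\leq d(\p,\q)\osc f$. We will use the joint convexity of $\KL$, the inequalities
\begin{equation}\label{pinsker}
2d(\p,\q)^2\leq\KL(\p\|\q),\qquad \sum_n(\sqrt{p_n}-\sqrt{q_n})^2\leq\KL(\p\|\q)\leq\sum_n\frac{(p_n-q_n)^2}{q_n}
\end{equation}
(see \cite[\S2.4]{t}; the first is Pinsker's inequality), and the following consequence of Jensen's inequality, valid for $f\geq0$:
\begin{equation}\label{gibbs}
\sum_np_nf_n\leq\KL(\p\|\q)+\log\sum_nq_ne^{f_n}.
\end{equation}

\subsection{Dimension.} Let $\mathcal E_\lambda$ be the set of $x$ for which $|J_n(x)|\leq e^{-\lambda n}$ infinitely often. By \cite[Theorem 4.1]{kpw},
\begin{equation}\label{E}
\dim\mathcal E_\lambda\leq s+\frac{\log\zeta(2s)}{\lambda}\qquad(\tfrac12<s<1,\ \lambda>0),
\end{equation}
where $\zeta$ is the Riemann zeta function.

Let $\mu$ be an ergodic $T$-invariant probability measure, with entropy $h(\mu)$ and Lyapunov exponent $\chi(\mu)=\int\log|T'|\dd\mu$. Since $|(T^2)'|\geq4$ we have $\chi(\mu)\geq\log2$. Also $\chi(\mu)<\infty$ if and only if $\sum\mu(\I_n)\log n<\infty$. If $\chi(\mu)=\infty$ then $\mu(\mathcal E_\lambda)=1$ for every $\lambda$ by the ergodic theorem, so $\dim\mu\leq\frac12$. If $\chi(\mu)<\infty$ then comparing $(\mu(\I_n))_n$ with $(n^{-3/2}/\zeta(\frac32))_n$ gives $h(\mu)\leq\frac34\chi(\mu)+1<\infty$, and
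$$\dim\mu=\frac{h(\mu)}{\chi(\mu)},$$
see \cite{kp,mu}. It follows that
\begin{equation}\label{chi8}
\dim\mu\geq\tfrac78\quad\Longrightarrow\quad\chi(\mu)\leq8.
\end{equation}
We write $\mathcal P_0=\{\p\in\mathcal P:\chi(\mu_\p)<\infty\}$, and recall that $h(\mu_\p)=-\sum p_n\log p_n$. For measures which are not invariant we use the following standard covering argument.

\begin{lma}\label{cover}
Let $\nu$ be a probability measure and $s>0$. The set of $x$ such that $|J_n(x)|^s\leq\nu(J_n(x))$ for infinitely many $n$ has dimension at most $s$.
\end{lma}

\begin{proof}
Given $N$, consider the maximal cylinders among those of level at least $N$ with $|\I_\w|^s\leq\nu(\I_\w)$. They cover the set and have diameter at most $2^{1-N}$. As they are disjoint, $\sum|\I_\w|^s\leq1$.
\end{proof}

\subsection{The entropy deficit.} For an invariant measure with $\chi(\mu)<\infty$ we put
$$R(\mu)=\chi(\mu)-h(\mu).$$
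The next identity is the calculation behind Ledrappier's variational principle for $g$-measures \cite{l}.

\begin{lma}\label{deficit}
Let $\mu$ be invariant with $\chi(\mu)<\infty$, and let $m\geq1$. Let $\pi_x$ be the conditional law of the first $m$ digits of a $\mu$-random point $y$, given that $T^my=x$. Regarding $g_x$ as a vector on $\N^m$,
$$mR(\mu)=\int\KL(\pi_x\|g_x)\dd\mu(x).$$
In particular $R(\mu_\p)=\int\KL(\p\|g_x)\dd\mu_\p(x)$ for $\p\in\mathcal P_0$.
\end{lma}

\begin{proof}
The partition $\{\I_n\}$ is a generator of finite entropy, so the average entropy of $\pi_x$ is $mh(\mu)$. On the other hand
\[-\int\sum_\w\pi_x(\w)\log g_x(\w)\dd\mu(x)=\int\left(\log|(T^m)'(y)|+\log\frac{1+y}{1+T^my}\right)\dd\mu(y)=m\chi(\mu).\qedhere\]
\end{proof}

\section{Comparing Lyapunov exponents}

For $\q\in\mathcal P$ define
$$L_\q(n)=\iint\log(n+x+y)\dd\mu_\q(x)\dd\mu_\q(y),$$
so that $\log n\leq L_\q(n)\leq\log3n$. The aim of this section is the following proposition, in which $2L_\q$ plays the role of the gradient of the Lyapunov exponent at $\q$.

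\begin{prop}\label{key}
Let $\p,\q\in\mathcal P$ and $\tau=d(\p,\q)$.
\begin{enumerate}
\item[(a)] If $\p,\q\in\mathcal P_0$ then
$$\chi(\mu_\p)\geq\chi(\mu_\q)+2\sum_n(p_n-q_n)L_\q(n)-0.35\,\tau^2.$$
\item[(b)] $\osc(L_\p-L_\q)\leq2\tau\log2$.
\end{enumerate}
\end{prop}

We start from the identity
\begin{equation}\label{sym}
\log(n+x+y)=\log(n+x)+\log(1+y\phi_n(x)),
\end{equation}
whose symmetry in $x$ and $y$ is familiar from the natural extension of $T$, see \cite{ik}. For a summable sequence $\delta$ and finite signed measures $\eta,\tilde\eta$ put
$$S_\delta\eta=\sum_n\delta_n\,\eta\circ\phi_n^{-1},\qquad B(\eta,\tilde\eta)=\iint\log(1+xy)\dd\eta(x)\dd\tilde\eta(y).$$
Since $S_\p\mu_\p=\mu_\p$, integrating (\ref{sym}) shows that for $\p\in\mathcal P_0$ and every $y\in[0,1]$,
\begin{equation}\label{cohom}
\sum_np_n\int\log(n+x+y)\dd\mu_\p(x)=\frac{\chi(\mu_\p)}2+\int\log(1+xy)\dd\mu_\p(x).
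\end{equation}
If $\eta$ has total mass zero, then (\ref{sym}) with $x$ and $y$ exchanged gives
\begin{equation}\label{toB}
\sum_n\delta_n\iint\log(n+x+y)\dd\eta(x)\dd\tilde\eta(y)=B(\eta,S_\delta\tilde\eta).
\end{equation}
We will estimate $B$ in terms of the distribution functions $G_\eta(x)=\eta([0,x])$.

\begin{lma}\label{kernel}
For $\q\in\mathcal P$ and $k\geq0$ let
$$\kappa_k(x,y)=\sum_{\w\in\N^k}q_\w\frac{|\phi_\w'(x)|}{(1+y\phi_\w(x))^2},\qquad x,y\in[0,1].$$
Then $0\leq\kappa_{k+1}\leq\kappa_k\leq2^{1-k}$ and $\iint\kappa_k\dd x\dd y=\log2\sum_{\w\in\N^k}q_\w\mu_T(\I_\w)$. If $\eta$ and $\tilde\eta$ have total mass zero then
$$B(S_\q^k\eta,\tilde\eta)=(-1)^k\iint\kappa_k(x,y)G_\eta(x)G_{\tilde\eta}(y)\dd x\dd y.$$
\end{lma}

\begin{proof}
The fraction in the definition of $\kappa_k$ equals $(U+xV)^{-2}$, where $U=Q_k+yP_k$ and $V=Q_{k-1}+yP_{k-1}$. Passing from $\w$ to $\w n$ replaces $U+xV$ by $nU+V+xU$, which is at least as large. Hence $\kappa_{k+1}\leq\kappa_k$, and the bound $2^{1-k}$ comes from (\ref{bd}). Since $\int_0^1(1+yz)^{-2}\dd y=(1+z)^{-1}$, the substitution $z=\phi_\w(x)$ gives the value of the integral. Finally
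$$\partial_x\partial_y\log(1+y\phi_\w(x))=\frac{\phi_\w'(x)}{(1+y\phi_\w(x))^2},$$
and the last assertion follows on integrating by parts once in each variable.
\end{proof}

\begin{lma}\label{df}
Let $\p,\q\in\mathcal P$, $\delta=\p-\q$ and $\tau=d(\p,\q)$. For all probability measures $\eta,\tilde\eta$ and all $x,y\in[0,1]$,
$$|G_{S_\delta\eta}(x)|\leq\tau\qquad\text{and}\qquad G_{S_\delta\eta}(x)\,G_{S_\delta\tilde\eta}(y)\geq-\frac{\tau^2}4.$$
\end{lma}

\begin{proof}
Put $t_n=\sum_{m\geq n}\delta_m$. Then $t_1=0$ and $|t_n-t_m|\leq\tau$ for all $m,n$. So all $t_n$ lie in an interval $[-a,a']$ with $a,a'\geq0$ and $a+a'\leq\tau$. On $[\frac1{n+1},\frac1n]$ both distribution functions lie between $t_{n+1}$ and $t_n$. Thus they take values in $[-a,a']$, and their product is at least $-aa'\geq-\tau^2/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\delta=\p-\q$. Iterating $\mu_\p-\mu_\q=S_\delta\mu_\p+S_\q(\mu_\p-\mu_\q)$ gives
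$$\mu_\p-\mu_\q=\sum_{k=0}^{N-1}S_\q^kS_\delta\mu_\p+S_\q^N(\mu_\p-\mu_\q).$$
Apply Lemma \ref{kernel} and let $N\to\infty$. For any $\tilde\eta$ of total mass zero we obtain
\begin{equation}\label{resolvent}
B(\mu_\p-\mu_\q,\tilde\eta)=\iint\kappa(x,y)\,G_{S_\delta\mu_\p}(x)\,G_{\tilde\eta}(y)\dd x\dd y,\qquad\kappa=\sum_{k\geq0}(-1)^k\kappa_k.
\end{equation}
Because the $\kappa_k$ decrease, $0\leq\kappa\leq\kappa_0$, and therefore $\iint\kappa\leq\log2$.

For (a), integrate (\ref{cohom}) with respect to $\mu_\q(y)$. Then do the same with $\p$ and $\q$ exchanged, and subtract. By symmetry the terms $B(\mu_\p,\mu_\q)$ cancel, leaving
$$\chi(\mu_\p)-\chi(\mu_\q)=2\sum_n\delta_n\iint\log(n+x+y)\dd\mu_\p(x)\dd\mu_\q(y).$$
By (\ref{toB}), (\ref{resolvent}) and Lemma \ref{df},
$$\chi(\mu_\p)-\chi(\mu_\q)-2\sum_n\delta_nL_\q(n)=2B(\mu_\p-\mu_\q,S_\delta\mu_\q)\geq-\frac{\log2}{2}\tau^2\geq-0.35\,\tau^2.$$

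For (b), symmetry gives
$$L_\p(n)-L_\q(n)=\iint\log(n+x+y)\dd(\mu_\p-\mu_\q)(x)\dd(\mu_\p+\mu_\q)(y).$$
By (\ref{toB}), the difference between the values at $n$ and at $m$ is $B(\mu_\p-\mu_\q,\tilde\eta)$, where $\tilde\eta=(\mu_\p+\mu_\q)\circ\phi_n^{-1}-(\mu_\p+\mu_\q)\circ\phi_m^{-1}$. Since $|G_{\tilde\eta}|\leq2$, the claim follows from (\ref{resolvent}) and Lemma \ref{df}.
\end{proof}

\section{The size of the gap}\label{size}

In this section we prove the numerical part of Theorem \ref{main}.

\begin{prop}\label{value}
$0.9975<D<0.9976$.
\end{prop}

For the whole of the section we fix the test vector $\q=g_{0.4}\in\mathcal P_0$, that is,
$$q_n=\frac{1.4}{(n+0.4)(n+1.4)}.$$
We need three lemmas about $\q$. The first estimates $\dim\mu_\q$, the second says that $\q$ is almost a critical point of $R$, and the third controls the large digits.

\begin{lma}\label{atq}
$2.36<h(\mu_\q)<2.362$ and $0.0058<R(\mu_\q)<0.00591$.
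\end{lma}

\begin{lma}\label{crit}
The sequence $r_n=\log(1.4/q_n)-2L_\q(n)$ satisfies $\osc r\leq0.013$.
\end{lma}

\begin{lma}\label{renyi}
If $0<\alpha\leq0.005$ then $\log\sum_nq_n^{1-\alpha}\leq\alpha h(\mu_\q)+2.3\alpha^2$.
\end{lma}

The first two depend on knowing a few moments of $\mu_\q$, so we begin with these.

\subsection{Moments of $\mu_\q$} We use the coordinate
$$\xi=\frac{x-0.4}{x+2.4},\qquad x=0.4+\frac{2.8\,\xi}{1-\xi},$$
which satisfies $|\xi|\leq b:=\frac3{17}$ on $[0,1]$. Let $m_j=\int\xi^j\dd\mu_\q$ and
$$(\tilde m_1,\tilde m_2,\tilde m_3,\tilde m_4)=(0.003990,\ 0.009429,\ 0.000089,\ 0.000163).$$

\begin{lma}\label{moments}
For $j=1,2,3,4$, the quantity $10^5|m_j-\tilde m_j|$ is at most $5.2$, $4.2$, $3.5$, $3.1$ respectively. Also $\int|\xi|^5\dd\mu_\q\leq5.4\cdot10^{-5}$.
\end{lma}

\begin{proof}
In the coordinate $\xi$ the map $\phi_n$ becomes
$$\psi_n(\xi)=\frac{(21-10n)+(10n-49)\xi}{(49+60n)+(119-60n)\xi}=\frac{5v_n-2}{12}-\frac{v_n^2\,\xi}{1-(1-2.4v_n)\xi},\qquad v_n=\frac{70}{60n+49}.$$
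Define $A_{jk}$ by $\sum_nq_n\psi_n(\xi)^j=\sum_{k\geq0}A_{jk}\xi^k$. The sum of the moduli of the Taylor coefficients of $\psi_n$ equals $1$ for $n=1$, $\frac{181}{1014}<0.18$ for $n=2$, and $\frac16$ for $n\geq3$. This norm is submultiplicative and $q_1=\frac5{12}$, so
\begin{equation}\label{l1}
\sum_k|A_{1k}|\leq0.522,\qquad\sum_k|A_{jk}|\leq0.436\quad(j\geq2).
\end{equation}
The relation $S_\q\mu_\q=\mu_\q$ gives
\begin{equation}\label{system}
m_j=\sum_{k\geq0}A_{jk}m_k,\qquad m_0=1.
\end{equation}
The first coefficients are as follows, with an error below $10^{-6}$ in the column $k=0$ and below $10^{-4}$ elsewhere.
$$\begin{array}{c|rrrrr}
A_{jk}&k=0&k=1&k=2&k=3&k=4\\\hline
j=1&0.004043&-0.2176&0.0866&-0.0531&0.0258\\
j=2&0.008645&-0.0331&0.0967&-0.0856&0.0685\\
j=3&-0.000122&-0.0055&0.0241&-0.0551&0.0669\\
j=4&0.000117&-0.0007&0.0047&-0.0167&0.0353
\end{array}$$
Each entry is the sum over $n$ of $q_n$ times an explicit polynomial in $v_n$, and can be checked by adding the first ten terms to the tail. For the tail, the Euler--Maclaurin formula gives, to within $10^{-7}$,
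$$\sum_{n>10}q_nv_n^l=0.1228070,\ \ 0.0063087,\ \ 0.0004323,\ \ 0.0000333,\ \ 0.0000027$$
for $l=0,\ldots,4$, and each further power of $v_n$ divides this sum by more than $10$.

We first obtain a rough bound on $m_2$, using $|m_k|\leq b^{k-2}m_2$ for $k\geq2$. The case $j=1$ of (\ref{system}) gives
$$(1-A_{11})m_1\geq A_{10}+(0.086-0.054b-0.522b^2)m_2>0,$$
so $m_1>0$. As $A_{21}<0$, the case $j=2$ now gives
$$m_2\leq0.008646+(0.0968+0.0857b+0.0686b^2+0.436b^3)m_2\leq0.008646+0.117m_2.$$
Thus $m_2\leq0.0098$ and $\int|\xi|^5\dd\mu_\q\leq b^3m_2\leq5.4\cdot10^{-5}$.

Next, direct substitution, allowing for the errors in the table, shows that
$$\Big|\tilde m_j-A_{j0}-\sum_{k=1}^4A_{jk}\tilde m_k\Big|\leq3.4\cdot10^{-6}\qquad(1\leq j\leq4).$$
Put $e_j=|m_j-\tilde m_j|$. Bounding the terms $k\geq5$ of (\ref{system}) by means of (\ref{l1}), we get
$$e_1\leq3.2\cdot10^{-5}+\sum_{k=1}^4|A_{1k}|e_k,\qquad e_j\leq2.7\cdot10^{-5}+\sum_{k=1}^4|A_{jk}|e_k\quad(j=2,3,4).$$
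The four row sums $\sum_{k=1}^4|A_{jk}|$ are at most $0.384$, $0.285$, $0.152$ and $0.058$. Hence $\max_je_j\leq3.2\cdot10^{-5}/0.616\leq5.2\cdot10^{-5}$. Substituting this back gives the bounds for $j=2,3,4$.
\end{proof}

\subsection{Proof of Lemma \ref{atq}} Summing by parts with (\ref{g}),
$$h(\mu_\q)=\log2.4+\sum_{n\geq1}\frac{1.4}{n+1.4}\log\frac{n+2.4}{n+0.4}=2.3619\ldots.$$
By Lemma \ref{deficit}, $R(\mu_\q)=\int\Phi\dd\mu_\q$ where $\Phi(x)=\KL(\q\|g_x)$. Let $\rho_n=\frac{n-2.4}{n+0.4}\in[-1,1)$, so that $\frac{n+x}{n+0.4}=\frac{1-\rho_n\xi}{1-\xi}$. Then
$$\Phi=\sum_nq_n\log\big((1-\rho_n\xi)(1-\rho_{n+1}\xi)\big)-\log(1-\xi^2)=\sum_{j\geq1}c_j\xi^j,$$
where
$$jc_j=1+\frac7{12}(-1)^j-\sigma_j,\qquad\sigma_j=\sum_{n\geq2}(q_{n-1}+q_n)\rho_n^j.$$
We have $c_1=0$, because $\Phi\geq0$ and $\Phi$ vanishes at $\xi=0$. Summing the series as before, $\sigma_2=0.3547$, $\sigma_3=0.2495$ and $\sigma_4=0.2017$, which yields
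$$c_2=0.6143,\qquad c_3=0.0557,\qquad c_4=0.3454.$$
All six values have error below $10^{-4}$. For $j\geq5$ we have $|\sigma_j|\leq\sigma_4<0.21$, so $|c_5|\leq0.13$ and $|c_j|\leq0.3$ for $j\geq6$. Therefore
$$\sum_{j\geq5}|c_jm_j|\leq\Big(0.13+\frac{0.3b}{1-b}\Big)\cdot5.4\cdot10^{-5}<1.1\cdot10^{-5}.$$
Now $0.6143\tilde m_2+0.0557\tilde m_3+0.3454\tilde m_4=0.005853\ldots$, and by Lemma \ref{moments} this differs from $\sum_{j=2}^4c_jm_j$ by less than $4\cdot10^{-5}$. Hence $0.005802<R(\mu_\q)<0.005905$. \qed

\subsection{Proof of Lemma \ref{crit}} Fix $n$ and put $N=n+0.8$, $t=2.8/N\in(0,\frac{14}9]$ and $\theta=1-t\in[-\frac59,1)$. Let
$$W(x)=\frac{x-0.4}{x+n+0.4}=\frac{t\xi}{1-\theta\xi}.$$
Then
$$n+x+y=\frac{(x+n+0.4)(y+n+0.4)}N\big(1-W(x)W(y)\big),\qquad x+n+0.4=N\frac{1-\theta\xi}{1-\xi}.$$
Also $1.4/q_n=N^2(1+\omega)$, where $\omega=\frac t{14}-\frac{3t^2}{98}\in[0,\frac1{24}]$. Expanding the logarithms,
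\begin{equation}\label{rn}
r_n=\log(1+\omega)-4\sum_{j\geq1}\frac{1-\theta^j}jm_j+2\sum_{k\geq1}\frac1k\Big(\int W^k\dd\mu_\q\Big)^2.
\end{equation}
The main part of this expression is the quadratic
$$\omega-4t\tilde m_1-2t(2-t)\tilde m_2=\left(\tfrac1{14}-0.053676\right)t-\left(\tfrac3{98}-0.018858\right)t^2,$$
which lies in $[-0.0009,0.0068]$ for $0\leq t\leq\frac{14}9$. There are three error terms.

First, $-0.0009\leq-\omega^2/2\leq\log(1+\omega)-\omega\leq0$.

Second, $0\leq1-\theta^2\leq1$ and $0\leq1-\theta^j\leq1.2$ for $j\geq3$. By Lemma \ref{moments}, the rest of the second term in (\ref{rn}) has modulus at most
$$\left(4\cdot\frac{14}9\cdot5.2+2\cdot4.2+4.8\Big(\frac{12.4}3+\frac{19.4}4+\frac{5.4}{5(1-b)}\Big)\right)10^{-5}<0.001.$$

Third, $|W|\leq\frac{12}7|\xi|$ and $W=t\xi+\theta\xi W$. As $0<m_1<0.00405$ and $m_2<0.0095$, we get $W^2\leq0.092$, $\int W^2\dd\mu_\q\leq0.028$ and $|\int W\dd\mu_\q|\leq0.023$. So the last term in (\ref{rn}) is non-negative and at most
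$$2\cdot0.023^2+\frac{0.028^2}{1-0.092}<0.002.$$
Altogether $-0.003\leq r_n\leq0.01$ for every $n$. \qed

\subsection{Proof of Lemma \ref{renyi}} Let $Y=-\log q_a-2$, where $a$ is a random digit with law $\q$, and let $f(z)=e^{\alpha z}-1-\alpha z$. Since $\log(1+z)\leq z$,
$$\log\sum_nq_n^{1-\alpha}=2\alpha+\log\E e^{\alpha Y}\leq\alpha h(\mu_\q)+\E f(Y).$$
We have $Y\leq0$ only when $a\in\{1,2\}$. As $f(z)\leq\alpha^2z^2/2$ for $z\leq0$, these two digits contribute at most $\frac{\alpha^2}2(1.125^2q_1+0.24^2q_2)<0.27\alpha^2$ to $\E f(Y)$. For $n\geq3$, (\ref{g}) gives
$$\Big(\sum_{m\geq n}q_m\Big)^2=1.4\,\frac{n+1.4}{n+0.4}\,q_n\leq1.82\,q_n.$$
Since $q_n$ is decreasing, it follows that $\mathbb P(Y>z)\leq\sqrt{1.82}\,e^{-1-z/2}\leq\frac12e^{-z/2}$ for $z\geq0$. The remaining digits therefore contribute
$$\int_0^\infty f'(z)\,\mathbb P(Y>z)\dd z\leq\frac{2\alpha^2}{1-2\alpha}<2.03\alpha^2,$$
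which completes the proof. \qed

\subsection{Proof of Proposition \ref{value}} By Lemma \ref{atq},
$$D\geq\dim\mu_\q=\frac{h(\mu_\q)}{h(\mu_\q)+R(\mu_\q)}>\frac{2.36}{2.36591}>0.9975.$$
For the upper bound it suffices to consider $\p\in\mathcal P_0$. Put $\tau=d(\p,\q)$ and $K=\KL(\p\|\q)<\infty$, so that $h(\mu_\p)=-\sum p_n\log q_n-K$. By Proposition \ref{key}(a), Lemma \ref{crit} and Pinsker's inequality,
\begin{align*}
R(\mu_\p)&\geq R(\mu_\q)-\sum_n(p_n-q_n)r_n+K-0.35\tau^2\\
&\geq R(\mu_\q)-0.013\tau+0.65\tau^2+\frac K2\ \geq\ 0.0058-0.000065+\frac K2.
\end{align*}
Let $\epsilon=0.00241$. By (\ref{gibbs}) with $f_n=-2\epsilon\log q_n$, and then Lemmas \ref{renyi} and \ref{atq},
$$\epsilon h(\mu_\p)\leq-\epsilon\sum_np_n\log q_n\leq\frac K2+\epsilon h(\mu_\q)+4.6\epsilon^2\leq\frac K2+0.005693+0.000027.$$
Since $0.005735>0.00572$, we conclude that $R(\mu_\p)>\epsilon h(\mu_\p)$. Hence $\dim\mu_\p\leq1/(1+\epsilon)$, and so $D\leq1/1.00241<0.9976$. \qed

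\section{The Bernoulli measure of maximal dimension}

We now produce an exact critical point as the fixed point of a contraction, as one does for mean field models at high temperature.

\begin{prop}\label{unique}
There exists $\p^*\in\mathcal P_0$ which satisfies (\ref{EL}) and $\dim\mu_{\p^*}=D$, and such that
\begin{equation}\label{stab}
\dim\mu_\p\leq D-\frac{4\KL(\p\|\p^*)}{5\chi(\mu_\p)}\qquad\text{for all }\p\in\mathcal P_0.
\end{equation}
\end{prop}

\begin{proof}
Since $D>\frac12$ we can define $\Gamma:\mathcal P\to\mathcal P_0$ by
$$\Gamma(\p)_n=\frac{e^{-2DL_\p(n)}}{Z_\p},\qquad Z_\p=\sum_ne^{-2DL_\p(n)}.$$
Let $\p,\q\in\mathcal P$ and $f=-2D(L_\p-L_\q)$. For $0\leq t\leq1$ consider the probability vector proportional to $\Gamma(\q)_ne^{tf_n}$, which moves from $\Gamma(\q)$ to $\Gamma(\p)$. The derivative in $t$ of the mass that it gives to a set $A\subset\N$ is the covariance of $\mathbf 1_A$ and $f$, and this has modulus at most $\frac14\osc f$. By Proposition \ref{key}(b),
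$$d(\Gamma(\p),\Gamma(\q))\leq\tfrac14\osc f\leq(\log2)\,d(\p,\q).$$
As $(\mathcal P,d)$ is complete, $\Gamma$ has a fixed point $\p^*$. Write $L=L_{\p^*}$, $Z=Z_{\p^*}$ and $F(\p)=h(\mu_\p)-D\chi(\mu_\p)$. Since $-\log p_n^*=2DL(n)+\log Z$, every $\p\in\mathcal P_0$ satisfies
$$h(\mu_\p)=h(\mu_{\p^*})+2D\sum_n(p_n-p_n^*)L(n)-\KL(\p\|\p^*).$$
Subtracting $D$ times the inequality in Proposition \ref{key}(a), and using Pinsker's inequality,
\begin{equation}\label{F}
F(\p)\leq F(\p^*)-\KL(\p\|\p^*)+0.35\,d(\p,\p^*)^2\leq F(\p^*)-\tfrac45\KL(\p\|\p^*).
\end{equation}
Now $F(\p)=\chi(\mu_\p)(\dim\mu_\p-D)$, which has supremum $0$ over $\mathcal P_0$ by (\ref{chi8}), because $D>\frac78$. So (\ref{F}) forces $F(\p^*)=0$, that is, $\dim\mu_{\p^*}=D$, and then (\ref{F}) becomes (\ref{stab}). Finally, by (\ref{cohom}),
$$h(\mu_{\p^*})=\log Z+2D\sum_np_n^*L(n)=\log Z+D\chi(\mu_{\p^*})+2DB(\mu_{\p^*},\mu_{\p^*}).$$
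Thus $\log Z=-2DB(\mu_{\p^*},\mu_{\p^*})$, which gives (\ref{EL}).
\end{proof}

When the laws of the digits vary we will not be able to use the alternating signs in Lemma \ref{kernel}. The next lemma shows that at $\p^*$ we can just afford to ignore them.

\begin{lma}\label{beta}
Let $\beta_k=\log2\sum_{\w\in\N^k}p_\w^*\mu_T(\I_\w)$. Then $\sum_{k\geq0}\beta_k<0.998$.
\end{lma}

\begin{proof}
We claim that $p_1^*\leq\frac12$. Suppose not, so that $\mu_{\p^*}([\frac12,1])>\frac12$. Then under $\mu_{\p^*}\times\mu_{\p^*}$ the sum $x+y$ stochastically dominates a variable taking the values $0,\frac12,1$ with probabilities $\frac14,\frac12,\frac14$. The function $z\mapsto\log\frac{n+z}{1+z}$ is non-negative and non-increasing, and $D\leq1$, so (\ref{EL}) gives
$$\frac{p_n^*}{p_1^*}\geq\frac1{\sqrt n}\cdot\frac3{2n+1}\cdot\sqrt{\frac2{n+1}}\geq\frac{6\sqrt2}{(2n+1)^2}.$$
Summing over $n\geq2$ we get $(1-p_1^*)/p_1^*\geq6\sqrt2(\frac{\pi^2}8-\frac{10}9)>1$, a contradiction.

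Since $g_x(n)$ decreases in $n$, the claim implies that
$$\sum_np_n^*g_x(n)\leq\frac{g_x(1)+g_x(2)}2=\frac1{3+x}.$$
By (\ref{g}), $\beta_{k+1}\leq\beta_k/3$ and $\beta_1\leq\int_0^1\frac{\textup dx}{(1+x)(3+x)}=\frac12\log\frac32$. As $\beta_0=\log2$, we obtain $\sum\beta_k\leq\log2+\frac34\log\frac32<0.998$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Part (i) is Proposition \ref{value}. Part (ii) follows from Proposition \ref{unique}, since vectors outside $\mathcal P_0$ give dimension at most $\frac12$. It remains to prove (iii).

Let $a_1,a_2,\ldots$ be the digits of a $\nu$-random point $x$, and put $J_n=J_n(x)$, $\tau_i=d(\p^{(i)},\p^*)$ and $V_n=\sum_{i=1}^n\tau_i^2$. No moment assumptions are made on the digits.

\begin{lma}\label{prob}
For every $\epsilon>0$,
$$\lim_{n\to\infty}\nu\left\{x:\log\frac{|J_n|^D}{\nu(J_n)}\leq-0.004V_n+\epsilon n\right\}=1.$$
\end{lma}

\begin{proof}
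Write $\mu=\mu_{\p^*}$ and $u(y)=\int\log(1+yz)\dd\mu(z)$, and define
$$\Delta(n,y)=\int\log(n+y+z)\dd\mu(z)-L_{\p^*}(n)-u(y)+B(\mu,\mu).$$
This function is bounded, and is Lipschitz in $y$ uniformly in $n$. By its definition and by (\ref{cohom}),
\begin{equation}\label{centred}
\int\Delta(n,y)\dd\mu(y)=0\quad\text{for all }n,\qquad\sum_np_n^*\Delta(n,y)=0\quad\text{for all }y.
\end{equation}
By (\ref{sym}) and (\ref{EL}),
\begin{equation}\label{split}
-2D\log(n+y)=\log p_n^*-2D\big(\Delta(n,y)+u(y)-u(\phi_n(y))\big).
\end{equation}

Let $y_0$ have law $\mu$ and be independent of the digits. Put $y_i=\phi_{a_i}(y_{i-1})$, and let $\eta_i$ be the law of $y_i$. By (\ref{bd}) and the invariance of $Q_n$ under reversal,
$$|J_n|\asymp|\phi'_{a_n\ldots a_1}(y_0)|=\prod_{i=1}^n(a_i+y_{i-1})^{-2}.$$
Summing (\ref{split}) we find that almost surely
\begin{equation}\label{decomp}
\log\frac{|J_n|^D}{\nu(J_n)}=\sum_{i=1}^nX_i-2D\,Y_n+O(1),\qquad X_i=\log\frac{p^*_{a_i}}{p^{(i)}_{a_i}},\quad Y_n=\sum_{i=1}^n\Delta(a_i,y_{i-1}),
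\end{equation}
with an absolute implied constant. We treat the two sums separately.

Let $\delta^i=\p^{(i)}-\p^*$. Since $\eta_0=\mu$ and $\eta_i-\mu=S_{\p^*}(\eta_{i-1}-\mu)+S_{\delta^i}\eta_{i-1}$, we have
$$\eta_{i-1}-\mu=\sum_{j=1}^{i-1}S_{\p^*}^{i-1-j}S_{\delta^j}\eta_{j-1}.$$
The variables $a_i$ and $y_{i-1}$ are independent, so (\ref{centred}) and (\ref{toB}) give
$$\E\,\Delta(a_i,y_{i-1})=\sum_m\delta^i_m\int\Delta(m,y)\dd(\eta_{i-1}-\mu)(y)=B(\eta_{i-1}-\mu,S_{\delta^i}\mu).$$
By Lemmas \ref{kernel}, \ref{df} and \ref{beta} and the Cauchy--Schwarz inequality,
\begin{equation}\label{EY}
|\E Y_n|\leq\sum_{1\leq j<i\leq n}\beta_{i-1-j}\tau_i\tau_j\leq0.998V_n.
\end{equation}
Changing $a_j$ (or $y_0$, when $j=0$) moves $y_i$ by at most $2^{1-(i-j)}$ for $i\geq j$, and so changes $Y_n$ by a uniformly bounded amount. A function of $n+1$ independent variables with this property has variance $O(n)$, by the Efron--Stein inequality \cite[Chapter 3]{blm}.

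The $X_i$ may have heavy lower tails, so we fix $M>0$ and replace them by $\tilde X_i=\max\{X_i,-M\}\geq X_i$. Fix $i$, and let $\tilde\p\in\mathcal P$ be given by $\tilde p_m=Z^{-1}\max\{p_m^*,e^{-M}p_m^{(i)}\}$, where the normalising constant satisfies $1\leq Z\leq1+e^{-M}$. Then $d(\tilde\p,\p^*)\leq1-Z^{-1}\leq e^{-M}$, and Pinsker's inequality gives
\begin{equation}\label{EX}
\E\tilde X_i=\log Z-\KL(\p^{(i)}\|\tilde\p)\leq e^{-M}-2d(\p^{(i)},\tilde\p)^2\leq-2\tau_i^2+5e^{-M}.
\end{equation}
Moreover $\tilde X_i\geq-M$ and $\E e^{\tilde X_i}\leq2$. So the independent variables $\tilde X_i$ have variances bounded in terms of $M$ alone.

By (\ref{EY}) and (\ref{EX}), $\sum_{i\leq n}\tilde X_i-2DY_n$ has mean at most $-0.004V_n+5e^{-M}n$, and for fixed $M$ its variance is $O(n)$. Choosing $M$ with $5e^{-M}<\epsilon/2$, the lemma follows from (\ref{decomp}) and Chebyshev's inequality.
\end{proof}

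By Fatou's lemma, given any infinite set of integers, $\nu$-almost every $x$ satisfies the inequality in Lemma \ref{prob} for infinitely many $n$ in that set.

Let $s>D$ and take $\epsilon<(s-D)\log2$. Since $|J_n|\leq2^{1-n}$, almost every $x$ satisfies $|J_n|^s\leq\nu(J_n)$ infinitely often. By Lemma \ref{cover}, $\dim\nu\leq s$. Hence $\dim\nu\leq D$.

Finally suppose that $V_n\geq cn$ for some $c>0$ and infinitely many $n$. Taking $\epsilon=0.002c$, almost every $x$ satisfies $|J_n|^De^{\epsilon n}\leq\nu(J_n)$ infinitely often. By (\ref{E}) we can fix $\lambda>1$ with $\dim\mathcal E_\lambda<D$. If also $x\notin\mathcal E_\lambda$, then $|J_n|^{D-\epsilon/\lambda}\leq\nu(J_n)$ infinitely often. By Lemma \ref{cover},
$$\dim\nu\leq\max\{\dim\mathcal E_\lambda,\ D-\epsilon/\lambda\}<D.$$
So $\dim\nu=D$ forces $V_n/n\to0$, and then $\frac1n\sum_{i\leq n}\tau_i\leq\sqrt{V_n/n}\to0$. \qed

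\section{Generalisations}

We finish by proving Theorem \ref{markov}, which needs only the material in section 2. Let $Z_k=\sum_{\w\in\N^k}|\I_\w|^3$. By (\ref{bd}) we have $Z_{k+l}\asymp Z_kZ_l$, and $\frac1k\log Z_k$ converges to the pressure of $-3\log|T'|$. Fekete's lemma then gives $Z_k\asymp\Lambda^k$. It is therefore enough to show that $1-D_k\asymp Z_k$ and to estimate $\Lambda$. Below, $c$ and $C$ are positive absolute constants which may change from line to line.

Let $\mu$ be an invariant $k$-step Markov measure with $\chi(\mu)<\infty$. The conditional law of the first digit given all later ones depends only on the next $k$ digits $\w$, and equals $\pi_\w(n)=\mu(\I_{n\w})/\mu(\I_\w)$. By Lemma \ref{deficit},
\begin{equation}\label{Rk}
R(\mu)=\sum_{\w\in\N^k}\int_{\I_\w}\KL(\pi_\w\|g_x)\dd\mu(x).
\end{equation}

\subsection{The upper bound on the gap} As in \cite{r}, let $\mu$ be the stationary $k$-step Markov measure which agrees with $\mu_T$ on cylinders of level $k+1$. It is ergodic because its transition probabilities are positive, and $\chi(\mu)<\infty$. By (\ref{g}), $\pi_\w(n)$ is an average of $g_y(n)$ over $y\in\I_\w$. Since $|\partial_y\log g_y(n)|\leq1$, we have $|\pi_\w(n)/g_x(n)-1|\leq2|\I_\w|$ for $x\in\I_\w$. By (\ref{pinsker}) and (\ref{Rk}),
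$$R(\mu)\leq4\sum_{\w\in\N^k}\mu_T(\I_\w)|\I_\w|^2\leq CZ_k.$$
Therefore $1-D_k\leq R(\mu)/\chi(\mu)\leq CZ_k$.

\subsection{The lower bound on the gap} Let $\mu$ be any ergodic $k$-step Markov measure. As $Z_k\leq1$ we may assume that $\dim\mu\geq\frac78$. Then $1-\dim\mu\geq R(\mu)/8$ by (\ref{chi8}), so we must show that $R(\mu)\geq cZ_k$.

By Pinsker's inequality, $\KL(\pi_\w\|g_x)\geq2(\pi_\w(1)-\frac1{2+x})^2$. The cylinders $\I_{\w1}$ and $\I_{\w3}$ are separated by $\I_{\w2}$, so $|\pi_\w(1)-\frac1{2+x}|\geq|\I_{\w2}|/18$ throughout at least one of them. Thus (\ref{Rk}) gives
\begin{equation}\label{low1}
R(\mu)\geq c\sum_{\w\in\N^k}|\I_\w|^2\min\{\mu(\I_{\w1}),\mu(\I_{\w3})\}.
\end{equation}
To bound these masses from below, define a probability vector on $\N^{k+1}$ by $\bar g(\uu)=\int g_x(\uu)\dd\mu(x)\asymp|\I_\uu|$, and put $e_\uu=(\sqrt{\mu(\I_\uu)}-\sqrt{\bar g(\uu)})^2$. Lemma \ref{deficit} with $m=k+1$, the joint convexity of $\KL$ and (\ref{pinsker}) give
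\begin{equation}\label{low2}
\sum_{\uu\in\N^{k+1}}e_\uu\leq(k+1)R(\mu).
\end{equation}
Since $\bar g(\uu)\leq2\mu(\I_\uu)+2e_\uu$, every $\w\in\N^k$ satisfies
$$c|\I_\w|\leq\min\{\mu(\I_{\w1}),\mu(\I_{\w3})\}+e_{\w1}+e_{\w3}.$$
Multiply by $|\I_\w|^2$, which is at most $4^{1-k}$, and sum over $\w$. By (\ref{low1}) and (\ref{low2}),
$$Z_k\leq C\big(1+(k+1)4^{1-k}\big)R(\mu)\leq3CR(\mu),$$
as required.

\subsection{The value of $\Lambda$} We use the usual test function method for positive operators. Let $\mathcal Lf(x)=\sum_n(n+x)^{-6}f(\phi_n(x))$, let $\gamma=\frac{1+\sqrt5}2$, and take $f(x)=(x+\gamma)^{-6}$. By (\ref{bd}) we have $\mathcal L^kf\asymp Z_k$, so $\Lambda$ lies between the infimum and the supremum on $[0,1]$ of
$$\frac{\mathcal Lf(x)}{f(x)}=\gamma^{-6}\sum_{j\geq0}\Big(1+\frac j{x+\gamma}\Big)^{-6}.$$
The sum is increasing in $x$. At $x=0$ its first three terms already exceed $1.063$. At $x=1$ its first four terms add up to less than $1.188$, and comparison with an integral bounds the rest by $0.012$. Since $\gamma^{-6}=0.05572\ldots$, we obtain $0.059<\Lambda<0.067$. This completes the proof of Theorem \ref{markov}. \qed

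\end{document}
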